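# Recognizing the Graphs of Orthogonal Polyhedra Is NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Orthogonal polyhedra, i.e., solids bounded by axis-parallel faces, are a spatial counterpart of orthogonal graph drawings and a standard tool in mesh generation. A basic question is which graphs are formed by their vertices and edges. For connected cubic graphs, Eppstein and Mumford answered it with an analogue of Steinitz's theorem that can be tested in polynomial time. However, vertices of orthogonal polyhedra may also have degree 4 or 6.

In this work, we show that it is NP-complete to decide whether a graph is the graph of an orthogonal polyhedron homeomorphic to a ball. This holds for 3-connected planar graphs with degrees 3 and 4, and also for those with degrees 3 and 6. The problem stays NP-hard if face normals or angles are prescribed, and if the surface may intersect itself. In particular, deciding the validity of a polycube labeling is NP-hard already for genus 0. The proof carries the strictly monotone cycles of ortho-radial graph drawing over to the surfaces of polyhedra.

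Consequently, unless NP = coNP, the theorem of Eppstein and Mumford has no extension to either of the two remaining degrees that yields a good characterization.

## 1 Introduction

Orthogonal polyhedra are solids whose faces are perpendicular to the coordinate axes. They have been studied with respect to their reconstruction from partial data (e.g., [4, 5, 6]). Under the name *polycubes*, they also serve as base domains for texture mapping and hexahedral meshing (e.g., [11, 15]).

Steinitz's theorem describes the graphs of convex polyhedra as the 3-connected planar graphs. Eppstein and Mumford [9] proved an analogue for *simple* orthogonal polyhedra, which have the topology of a sphere, simply connected faces, and three edges at each vertex. Their characterization can be tested in polynomial time, and it shows that every 3-connected bipartite cubic planar graph is the graph of such a polyhedron. It does not cover the other possible vertex degrees, which are 4 and 6.

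More is known if the input contains geometric information. Biedl and Genç [4, 5, 6] study reconstruction from a graph together with edge lengths and some of the angles. They obtain linear-time algorithms for genus 0 when no face has a hole, and hardness results for more general variants. Biedl et al. [3] raise the question of how difficult it is to test a connected graph with given dihedral angles. Hardness is also known for two related drawing problems that do not ask for a polyhedral sphere, namely recognizing non-planar $xyz$ graphs [8] and realizing three-dimensional orthogonal shapes of graphs [14].

A closely related question arises in mesh generation. Many methods partition a surface into patches and label each patch with the normal it should have in a polycube (e.g., [11]). They then need to know whether such a polycube exists. Testing and repair procedures [17] and criteria that admit higher degrees [10, 19] have been proposed. Snoep, Speckmann and Verbeek [16] gave a complete characterization for polycubes whose faces are already subdivided into quadrilaterals. For general rectilinear faces, Paardekooper et al. [13] report that neither a complete characterization nor a way of deciding validity is known.

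In the plane, the corresponding problem is easy. Tamassia [18] showed that every locally consistent assignment of angles has an orthogonal drawing. Barth, Niedermann, Rutter and Wolf [2] found that a cylinder adds exactly one global obstruction, the *strictly monotone cycle*. This is a cycle around the cylinder that is forced to keep descending, or to keep ascending. To construct a drawing, they cut all faces into rectangles. Each cut can be placed in several ways, and they prove that one of these always avoids the obstruction.

**Contribution and Outline.** We show that recognizing the graphs of orthogonal polyhedra is NP-complete as soon as one of the degrees 4 and 6 is admitted besides 3. Together with [9], this determines the complexity for connected graphs under every restriction on the set of degrees. The same construction shows that the validity problem for polycube labelings is NP-hard.

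Our starting point is the idea of Barth et al. [2]. The surface of an orthogonal polyhedron carries cylinders around all three axes, and a face lies on cylinders around two of them. For a family of graphs that we call *refinements*, we prove that strictly monotone cycles are again the only obstruction. However, a face with two opposite reflex corners now forces a descent on one of its two cylinders, and both options may be harmful. We use such faces to couple cycles that represent clauses with cycles that represent variables.

Two further ingredients have predecessors. In planar orthogonal drawings, opposite reflex corners are known as *kitty corners*, and the choice between separating them horizontally or vertically goes back at least to Bridgeman et al. [7]. Our proof that a refinement determines its edge directions is in the spirit of the Cauchy-type theorems of Biedl and Genç [4, 5].

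We fix notation in Section 2 and state the main results in Section 3. Section 4 introduces refinements, and Section 5 shows that their edge directions are forced. In Section 6 we characterize the realizable refinements by strictly monotone cycles. Section 7 contains the reduction. We close with open questions in Section 8.

## 2 Preliminaries

Plane graphs are embedded in the sphere. A simple connected plane graph of minimum degree at least 3 is *polyhedral* if every face is bounded by a cycle and any two faces meet in nothing, in one vertex, or in one edge. Polyhedral graphs are 3-connected, and by Whitney's theorem their embedding is unique up to reflection; see [12]. We also use Alexander's theorem that a piecewise linear sphere in $\mathbb R^3$ bounds a ball [1]. A *signed permutation* is a linear isometry of $\mathbb R^3$ that permutes the six axis directions.

A *mixed graph* has undirected and directed edges. Adapting the terminology of [2], we call a cycle of a mixed graph *strictly monotone* if it has at least one directed edge and can be traversed such that all its directed edges are used forwards.

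**Observation 1.** *A finite mixed graph has no strictly monotone cycle if and only if there is a real function $\delta$ on its vertices with $\delta(u)=\delta(v)$ for all undirected edges $uv$ and $\delta(u)>\delta(v)$ for all edges directed from $u$ to $v$.*

Such a function clearly excludes strictly monotone cycles. Conversely, if there is no such cycle, then contracting the undirected edges leaves an acyclic digraph without loops, and a topological order yields $\delta$.

## 3 Orthogonal Polyhedra and Immersions

An *orthogonal polyhedron* $P$ is a union of finitely many axis-parallel boxes that is homeomorphic to a closed ball. Near most of its points, the boundary $\partial P$ is a plane or a pair of perpendicular half-planes. The closures of the connected components of these two kinds of points are the *faces* and the *edges* of $P$, respectively. The remaining points of $\partial P$ are the *vertices*. Vertices and edges form the *graph* of $P$.

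In meshing, polycubes are often allowed to intersect themselves [13, 16]. We cover this by the following notion.

**Definition 1.** An *immersion* of a polyhedral plane graph $G$ is a piecewise linear, locally injective map from the sphere to $\mathbb R^3$ such that each face of $G$ is mapped into a plane perpendicular to a coordinate axis, and the two faces at each edge are mapped into perpendicular planes.

An immersion maps each edge onto an axis-parallel segment. By Whitney's theorem, if a polyhedral plane graph is the graph of an orthogonal polyhedron, then the boundary of that polyhedron is an immersion of it.

Near a vertex, the image of an immersion is a cone over a simple cycle in the graph of the octahedron whose vertices are the six axis directions. We call this cone the *corner* at the vertex. Cycles of length 4 give a plane or a pair of half-planes. Up to symmetry, there is one cycle of length 3, one of length 5, and there are two of length 6. This gives the following well-known list.

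| degree | facial angles in cyclic order | edge directions in cyclic order |
|---|---|---|
| 3 | $90^\circ,90^\circ,90^\circ$ | $+x,+y,+z$ |
| 3 | $270^\circ,90^\circ,90^\circ$ | $+x,+y,+z$ |
| 4 | $180^\circ,90^\circ,180^\circ,90^\circ$ | $+x,-x,+y,-y$ |
| 6 | six times $90^\circ$ | $+x,+y,+z,-x,-y,-z$ |

We call angles of $90^\circ$, $180^\circ$ and $270^\circ$ *right*, *flat* and *reflex*, respectively.

**Observation 2.** *Every immersion has the following properties.*

1. *Flat angles occur only at vertices of degree 4, where they alternate with right angles.*
2. *The facial angles at a vertex determine its corner, including the positions of the individual edges and faces, up to a signed permutation.*
3. *In each face, the number of right angles exceeds the number of reflex angles by 4.*

The first two properties can be read off the list. The third is the Gauss–Bonnet formula for a disk immersed in the plane.

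A *labeling* of a polyhedral plane graph $G$ assigns one of the six axis directions to each face. It is *valid* if $G$ is the graph of an orthogonal polyhedron with these outward normals. It is *weakly valid* if $G$ has an immersion with these normals. We can now state our main results.

**Theorem 1.** *It is NP-complete to decide whether a given graph is the graph of an orthogonal polyhedron. This remains true for 3-connected planar graphs in which all degrees are 3 or 4, and for those in which all degrees are 3 or 6.*

**Theorem 2.** *It is NP-complete to decide whether a given labeling is valid, and NP-hard to decide whether it is weakly valid. This holds for both graph classes of Theorem 1. It remains true if the facial angles, the dihedral angles, or both are prescribed in addition to the labeling or instead of it.*

## 4 Stepped Solids and Their Refinements

In this section we introduce the graphs used in the reduction. We start from solids whose faces are unit squares, and then modify their vertices of degree 6.

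### 4.1 Stepped Solids

A *profile* is a function $f\colon\mathbb Z\to\mathbb Z$ such that $|f(i+1)-f(i)|=1$ for all $i$ and $f(i)\to\infty$ as $|i|\to\infty$. Let $f,g,h$ be profiles and let $K$ be an integer. We give the unit cube centered at $(i,j,k)\in\mathbb Z^3$ the *weight* $f(i)+g(j)+h(k)$. Let $S$ be the union of all cubes of weight at most $K$.

The planes $x=i+\frac12$ with $i\in\mathbb Z$ are the *$x$-planes*, and $y$-planes and $z$-planes are defined analogously. Together they form the *grid planes*, and their triple intersections are the *grid points*. The *outer side* of a grid plane is the side on which the corresponding profile has the larger value, and the other side is its *inner side*. A unit square of $\partial S$ separates a cube of weight $K$ from a cube of weight $K+1$. Hence, its outward normal points to the outer side of its grid plane.

At a grid point $v$ we use *local coordinates* $(\xi,\eta,\zeta)$. They have their origin at $v$, are parallel to $(x,y,z)$, and increase towards the outer sides. Let $w$ be the least weight of the eight cubes at $v$. Then the weight of each of these cubes is $w$ plus its number of positive local coordinates. Thus, $v$ lies on $\partial S$ exactly in the following three cases.

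- If $w=K$, then $S$ occupies one octant at $v$, and we call $v$ *convex*.
- If $w=K-2$, then $S$ occupies seven octants, and we call $v$ *concave*.
- If $w=K-1$, then $S$ occupies the four octants with at most one positive coordinate, and we call $v$ a *saddle*.

Convex and concave points are vertices of degree 3. A saddle has degree 6, and its edges have the cyclic order
$$-\eta,\quad +\zeta,\quad -\xi,\quad +\eta,\quad -\zeta,\quad +\xi. \tag{1}$$
In particular, $\partial S$ is a closed surface whose faces are unit squares. If it is a sphere, we call $S$ a *stepped solid*, and we call its faces *squares*.

A saddle has two squares in each of its three grid planes, and these two lie diagonally opposite each other. For example, the squares in its $y$-plane lie in the quadrants $\xi\le0\le\zeta$ and $\zeta\le0\le\xi$. So the one that is outer with respect to $z$ is inner with respect to $x$, and vice versa. Conversely, if two squares in the same grid plane share a corner, then this corner is a saddle.

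### 4.2 Refinements

We define two operations on a saddle $v$ in the plane graph of $S$. We describe them *along $y$*. The operations along $x$ and along $z$ are obtained by permuting the coordinates.

- *Splitting* replaces $v$ by two non-adjacent vertices $p$ and $q$. The vertex $p$ receives the edges $+\xi,-\eta,+\zeta$, and $q$ receives the edges $-\xi,+\eta,-\zeta$. The two squares in the $y$-plane merge into one face, which we call an *octagon*.
- *Twisting* replaces $v$ by a 4-cycle $prqs$ that bounds a new face, the *cap*. The vertex $p$ receives the edge $-\eta$, the vertex $r$ the edges $+\zeta,-\xi$, the vertex $q$ the edge $+\eta$, and $s$ the edges $-\zeta,+\xi$.

By (1), both operations preserve planarity. The new vertices $p,q$ have degree 3, and $r,s$ have degree 4.

**Definition 2.** A *refinement* of a stepped solid is a plane graph obtained by keeping, splitting or twisting each saddle, such that any two split saddles have $\ell_\infty$-distance at least 4.

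All three cases have a common geometric model. For real numbers $a,b,a',b',t$ let
$$D=\{(\xi,\zeta): \xi\le a \text{ or } \zeta\le b\},\qquad Q=\{(\xi,\zeta):\xi\le a' \text{ and } \zeta\le b'\},$$
and consider the solid
$$L=\{\eta\le t,\ (\xi,\zeta)\in D\}\ \cup\ \{\eta\ge t,\ (\xi,\zeta)\in Q\}. \tag{2}$$
If all five numbers are zero, then $L$ agrees with $S$ near the saddle. In general, the two squares in the $y$-plane are moved outwards by $t$. The squares in the $x$-plane and the $z$-plane that are inner with respect to $y$ are moved outwards by $a$ and $b$. The two that are outer with respect to $y$ are moved outwards by $a'$ and $b'$.

In the plane $\eta=t$, the boundary of $L$ is the closure of the symmetric difference of $D$ and $Q$; see Figure 1.

- **(K)** If $a'=a$ and $b'=b$, then $L$ is a translate of the saddle.
- **(S)** If $a'<a$ or $b'<b$, then $Q$ lies in the interior of $D$. The set $D\setminus Q$ forms one face with reflex angles at $p=(a,b)$ and $q=(a',b')$. So $L$ realizes the split.
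- **(T)** If $a'>a$ and $b'>b$, then the boundaries of $D$ and $Q$ cross at $r=(a,b')$ and $s=(a',b)$. The set $D\setminus Q$ consists of two quadrants. The set $Q\setminus D$ forms the cap, a rectangle with corners $p=(a,b)$, $r$, $q=(a',b')$ and $s$. So $L$ realizes the twist.

```
   (K) kept          (S) split            (T) twisted

  #####|          #########|           #####|
  #####|          #########p-----      #####|
  -----v-----     ###############      -----r-----q
       |#####     -----q#########           | cap |
       |#####          |#########           p-----s-----
                                                  |#####
```

*Figure 1. The plane $\eta=t$, with $\xi$ pointing right and $\zeta$ pointing up. The set $D\setminus Q$ is shaded.*

These models equip every refinement with a *reference shape*. It consists of a direction for each edge, a corner for each vertex, an outward normal for each face, and all facial and dihedral angles. Away from the modified saddles these data are those of $S$, and at a modified saddle they are those of its model. They do not depend on the numbers chosen in (S) or (T).

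In the reference shape, an octagon has six right angles and two reflex angles. Every other face has four right angles and no reflex angle, and we call it a *rectangle*. In addition, faces may have flat angles at vertices of degree 4.

**Lemma 1.** *Every refinement is polyhedral. Its octagons are pairwise disjoint, and no rectangle meets two of them.*

*Proof.* An octagon stems from two squares that lie within $\ell_\infty$-distance 1 of its saddle. A rectangle stems from a single square or a single saddle. If two octagons met each other or a common rectangle, their saddles would therefore have distance at most 3. This proves the second sentence.

The graph of $S$ is polyhedral, because two unit squares of the grid meet in nothing, a corner or a side. After the operations, every face is still bounded by a cycle, since two merged squares have only the split saddle in common. The following facts can be read off (1).

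- Two squares that shared an edge still share exactly this edge.
- Two squares that shared only a saddle share at most one vertex, unless they are merged.
- A cap meets each square at its saddle in a vertex or an edge, and it meets no other face.

It remains to consider a face that meets both halves $\sigma_1,\sigma_2$ of an octagon with saddle $v$. It is not a cap, since $v$ is the only common corner of $\sigma_1$ and $\sigma_2$. If a corner of $\sigma_1$ and a corner of $\sigma_2$, both different from $v$, lie on a common unit square, then they form a diagonal of a unit square that contains $v$. Hence, the face is one of the four other squares at $v$. Each of these meets the octagon in exactly one edge. ∎

## 5 Properties of Immersions

A refinement is only a graph, so an immersion might in principle use other angles than the reference shape. The next lemma excludes this.

**Lemma 2.** *Let $\rho$ be an immersion of a refinement $G$. After composing $\rho$ with a suitable signed permutation, every edge has its reference direction.*

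*Proof.* We call a vertex *safe* if it lies on no octagon. We first show two claims.

*Claim 1: Every rectangle has its reference angles in $\rho$.*

A cap has only four vertices, so all its angles are right by Observation 2(3). Every vertex of degree 4 lies on a cap. By Observation 2(1), the flat angles of $\rho$ are therefore exactly those of the reference shape. Thus, every rectangle has exactly four angles that are not flat. By Observation 2(3), all four are right.

*Claim 2: Every rectangle has a safe vertex, and the safe vertices induce a connected subgraph.*

A rectangle has at least four vertices. By Lemma 1 it meets at most one octagon, and it does so in a vertex or an edge. Hence, its safe vertices form a non-empty path.

Now consider the faces that meet an octagon $O$, in their cyclic order around $O$. Two consecutive ones share an edge with exactly one end on $O$, and the other end of this edge is safe. The paths of safe vertices on these faces therefore form a connected subgraph that contains all neighbors of $O$. Any path of $G$ between two safe vertices can thus be rerouted around each octagon that it meets. This proves Claim 2.

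Let $v$ be a safe vertex. By Claim 1, all angles at $v$ are as in the reference shape. By Observation 2(2), there is a signed permutation $T_v$ that maps the reference corner at $v$ to the corner at $v$ in $\rho$.

Let $u$ and $v$ be adjacent safe vertices. Consider the direction of $uv$ and, for each of the two faces at $uv$, the unit vector perpendicular to $uv$ that points into this face. These three vectors form a basis. They are constant along $uv$, both in the reference shape and in $\rho$. Hence, $T_u$ and $T_v$ agree on a basis, and $T_u=T_v$. By Claim 2, all maps $T_v$ coincide, and we may assume that they are the identity.

Each rectangle has a safe vertex. At this vertex, the direction of one of its edges and the vector pointing into the rectangle are as in the reference shape. Together with the angles given by Claim 1, they determine the directions of all edges of the rectangle. Since the octagons are disjoint, every edge of $G$ lies on a rectangle. ∎

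## 6 Characterization of Realizable Refinements

Throughout this section, $G$ is a refinement of a stepped solid $S$. The *contour graph* of a grid plane $E$ has the squares in $E$ as its nodes. For each saddle in $E$ it has one *link*, which joins the two squares of this saddle in $E$. Thus, every saddle gives rise to three links in three different contour graphs.

If a saddle is split or twisted along some axis, we call its link in the plane perpendicular to this axis *central*. Its other two links are *lateral*. Each lateral link joins an inner and an outer square with respect to the axis of the operation.

A *choice* selects one lateral link of every split saddle. It turns the contour graphs into mixed graphs as follows.

- All links of kept saddles and all central links are undirected.
- At a twisted saddle, both lateral links are directed from the outer to the inner square.
- At a split saddle, the selected link is directed from the inner to the outer square, and the other lateral link is deleted.

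A choice is *valid* if no contour graph contains a strictly monotone cycle.

**Theorem 3.** *For a refinement $G$ the following statements are equivalent.*

1. *$G$ is the graph of an orthogonal polyhedron that has the reference shape.*
2. *$G$ has an immersion.*
3. *$G$ has a valid choice.*

*Proof.* "(1) ⇒ (2)": This is immediate from Definition 1.

"(2) ⇒ (3)": By Lemma 2, there is an immersion $\rho$ in which all edges have their reference directions. In particular, every face is perpendicular to its reference normal. For a square $\sigma$, consider the face of $G$ that stems from $\sigma$. Let $\delta(\sigma)$ be the coordinate of the plane of this face in $\rho$, measured along the outward normal of $\sigma$. We find a choice for which $\delta$ satisfies the conditions of Observation 1.

The two squares of a link at a kept saddle share a vertex in $G$. Those of a central link either belong to the same octagon, or both share a vertex with the cap, which is parallel to them. In all cases they have the same value of $\delta$.

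Now consider a saddle that is split or twisted, say along $y$. Let $a,a'$ be the values of $\delta$ on the inner and the outer square of its link in the $x$-plane. Let $b,b'$ be the corresponding values in the $z$-plane. We use coordinates $(\xi,\zeta)$ measured along the outward normals of these squares, so that $\rho$ places $p$ at $(a,b)$ and $q$ at $(a',b')$.

If the saddle is twisted, the edges $rq$ and $pr$ point in the directions $+\xi$ and $+\zeta$. Their lengths are $a'-a$ and $b'-b$. Hence, $a'>a$ and $b'>b$, as required.

If the saddle is split, we show that $a'<a$ or $b'<b$. Starting at $p$, the boundary of the octagon runs in the directions $+\zeta,-\xi,-\zeta,+\xi$ to $q$. From there it runs in the directions $-\zeta,+\xi,+\zeta,-\xi$ back to $p$. Its bounding rectangle $B$ contains $p$ and $q$ in its interior. With $D$ and $Q$ as in Section 4.2, this closed curve is the counterclockwise boundary of $B\cap D$ minus the counterclockwise boundary of $B\cap Q$. Its winding number around a generic point of $B$ is therefore $\mathbf 1_D-\mathbf 1_Q$.

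The curve has six left turns and two right turns, so by Observation 2(3) the face lies to its left. Since the face is immersed, the winding number counts how often a generic point is covered. The reflex angle at $q$ covers the points $(a'+\varepsilon,b'+\varepsilon')$ for all small $\varepsilon,\varepsilon'>0$. Generic points of this form thus lie in $D$, which means that $a'<a$ or $b'<b$.

We select the link in the $x$-plane if $a'<a$, and the link in the $z$-plane otherwise. By Observation 1, the resulting choice is valid.

"(3) ⇒ (1)": We apply Observation 1 to each contour graph and scale the resulting function $\delta$ such that $|\delta|<\frac14$. We interpret $\delta(\sigma)$ as the amount by which the square $\sigma$ is moved outwards. At every saddle, the values of $\delta$ provide the five numbers of the model (2), with the coordinates permuted according to the axis of the operation. They satisfy (K), (S) or (T) if the saddle is kept, split or twisted, respectively.

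The closed unit cubes $C_v$ centered at the grid points $v$ tile the space. We define a solid $P$ separately in each of them.

- If $v\notin\partial S$, then $P$ agrees with $S$ in $C_v$.
- If $v$ is convex or concave, we take the one or seven octants of $S$ at $v$ and translate them according to the values of $\delta$ on the three squares at $v$.
- If $v$ is a saddle, we take the model (2).

These pieces fit together. Consider adjacent grid points $u$ and $v$ and the common side of $C_u$ and $C_v$. If $uv$ is not an edge of $S$, then both pieces contain this side or both miss it. Otherwise, both pieces meet the side in the cross-section of $S$, with the two squares at $uv$ moved by their values of $\delta$.

For convex and concave points this is clear. For a saddle, the model (2) meets the six sides of $C_v$ in the following sets.

| | side $+\frac12$ | side $-\frac12$ |
|---|---|---|
| $\xi$ | $\eta\le t$ and $\zeta\le b$ | $\eta\le t$ or $\zeta\le b'$ |
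| $\eta$ | $\xi\le a'$ and $\zeta\le b'$ | $\xi\le a$ or $\zeta\le b$ |
| $\zeta$ | $\eta\le t$ and $\xi\le a$ | $\eta\le t$ or $\xi\le a'$ |

These are exactly the required cross-sections.

For each grid point $v\in\partial S$, both $\partial S\cap C_v$ and $\partial P\cap C_v$ are disks, and the two families of disks are glued in the same pattern. Hence, $\partial P$ is a sphere and $P$ is a ball. The vertices and edges of $P$ are those of the pieces, joined across the sides of the cubes $C_v$ as in $S$. Therefore, $P$ has the graph $G$ and the reference shape. ∎

## 7 Hardness of Recognition

We reduce from Satisfiability. In Section 7.1 we construct a stepped solid and two refinements of it. In Section 7.2 we show that their valid choices correspond to satisfying assignments, and in Section 7.3 we derive the main theorems.

### 7.1 Construction

Let $\varphi$ be a formula in conjunctive normal form with non-empty clauses $C_1,\dots,C_m$. We may assume that every variable $u$ occurs with both signs, since we can add the clause $u\vee\neg u$. For each variable $u$ we fix a list of pairs $(c,c')$ with $u\in C_c$ and $\neg u\in C_{c'}$ such that every occurrence of $u$ or $\neg u$ is used by at least one pair. We set
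$$M=m+2,\qquad K=M+2.$$

**The solid.** We define a walk $d(0),\dots,d(J)$ on the integers that starts at $-1$ and treats the variables one after the other. For a variable $u$ it first steps to $0$. For each pair $(c,c')$ of $u$ it then performs the *ascent*
$$0,\ 1,\ \dots,\ c+1,\ c,\ c+1,\ \dots,\ M,$$
followed by the *descent*
$$M,\ M-1,\ \dots,\ 0.$$
After the last pair of $u$ it steps back to $-1$.

In the ascent we *mark* the step from $c+1$ to $c$. It represents the literal $u$ in $C_c$. In the descent we mark the step from $c'+1$ to $c'$, which represents $\neg u$ in $C_{c'}$. So $d$ decreases in every marked step. Since $1\le c,c'\le M-2$, at least three unmarked steps lie between any two marked ones.

Outside of $[0,J]$ we let $d$ decrease by one with each further step away from this interval. Let $S$ be the solid given by $K$ and the profiles
$$f(i)=\min\{|i|,\,|i-2M|\},\qquad g(j)=-d(j),\qquad h(k)=|k|.$$

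**Lemma 3.** *$S$ is a stepped solid.*

*Proof.* Let $B$ be the box formed by the cubes with $0\le i\le 2M$, $0\le j\le J$ and $k=0$. Their weights are at most $M+1$, so $B\subseteq S$. Outside of these three ranges, each profile grows with the distance from its range. Hence, the segment from any point of $S$ to its nearest point in $B$ lies in $S$. It follows that $S$ is contractible. By Section 4.1 it is a compact 3-manifold, so its boundary is a sphere. ∎

**The variable plane.** Let $H$ be the plane $z=K+\frac12$. Its squares are the pairs $(i,j)$ with $f(i)=d(j)$. They exist only for $d(j)\ge0$, and then
$$i\in\{-d(j),\ d(j),\ 2M-d(j),\ 2M+d(j)\}.$$
Two of them are linked if and only if they are diagonal neighbors. The contour graph of $H$ thus has one component for each variable, and this component consists of three parts.

- The *left part* consists of the squares with $i\le0$. It is a path.
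- The *right part* consists of the squares with $i\ge M$. It is the union of two paths that meet where $d(j)=0$, so it is connected.
- The *spine* is the path formed by the squares $(d(j),j)$. It meets the left part where $d(j)=0$ and the right part where $d(j)=M$.

We call the direction of increasing $j$ *forward*. Each ascent corresponds to a subpath of the spine that leads forward from the left to the right part. Each descent corresponds to a subpath that leads forward from the right to the left part. We call these subpaths *tracks*. Their inner nodes satisfy $0<i<M$ and have degree 2.

Each step of an ascent or descent corresponds to a link of the spine, and hence to a saddle, which we call a *spine saddle*. If the step is between the values $c$ and $c+1$, its saddle lies in the plane $x=c+\frac12$.

**The clause planes.** For $1\le c\le m$ let $E_c$ be the plane $x=c+\frac12$. Its outer side is the side of larger $x$. Its squares are the pairs $(j,k)$ with
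$$|k|=K-c+d(j).$$
The right-hand side is positive on $[0,J]$ and decreases by one per step outside of this interval. Hence, the contour graph of $E_c$ is a single cycle. It consists of an upper path with $k>0$, a lower path with $k<0$, and two squares with $k=0$. The links of the spine saddles in $E_c$ lie on the upper path.

**The two refinements.** In both refinements we split the saddle of every marked step along $y$. The $y$-coordinates of these saddles differ by at least 4, as Definition 2 requires.

In the refinement $G_6$ we keep all other saddles. In the refinement $G_4$ we twist all other saddles according to the following rules.

- **(R1)** A spine saddle that lies in a clause plane and whose step increases $d$ is twisted along $y$.
- **(R2)** Every other unsplit saddle in a clause plane is twisted along $x$.
- **(R3)** Every saddle outside the clause planes is twisted along $z$.

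All degrees of $G_6$ are 3 or 6, and all degrees of $G_4$ are 3 or 4.

### 7.2 Strictly Monotone Cycles

In this section, $G$ is either $G_4$ or $G_6$.

**Lemma 4.** *Every choice for $G$ has the following properties.*

1. *In the contour graph of $H$, all directed links lie on tracks and point forward.*
2. *In the contour graph of $E_c$, all directed links lie on the upper path and point forward.*
3. *No other contour graph contains a strictly monotone cycle.*

*Proof.* Consider a marked step. Since $d$ decreases, the profile $g$ increases, and the outer side of its $y$-plane is the forward side. The lateral links of its saddle lie in $H$ and in a clause plane. The selected one is directed from the inner to the outer square, that is, forward. In $G_6$ there are no other directed links, which proves all three statements for $G_6$.

Now let $G=G_4$. There are two further kinds of spine saddles in clause planes.

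- If $d$ increases, the saddle is twisted along $y$, and the outer side of its $y$-plane is the backward side. Its links in $H$ and in the clause plane are directed from the outer to the inner square, so both point forward.
- If $d$ decreases in an unmarked step, the saddle is twisted along $x$. Its link in the clause plane is central and thus undirected. Its link in $H$ points from the larger to the smaller value of $i$. Since $i=d(j)$ on the spine, this link points forward.

All remaining links in clause planes are central by (R2). All remaining links in $H$ belong to saddles outside the clause planes and are central by (R3). This proves the first two statements.

For the third statement, let $E$ and $E'$ be perpendicular grid planes. We say that $E$ is *uniform across* $E'$ if all links in $E$ whose saddles lie in $E'$ are directed and point to the same side of $E'$. A cycle that uses such a link crosses $E'$ in both directions, so it is not strictly monotone. We distinguish three cases.

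*Case 1, $E$ is an $x$-plane but not a clause plane.* All its saddles are twisted along $z$. Hence, $E$ is uniform across every $z$-plane, and no link lies on a strictly monotone cycle.

*Case 2, $E$ is a $z$-plane other than $H$.* Its directed links belong to saddles in clause planes, and all of these are twisted along $x$. Hence, $E$ is uniform across every clause plane, and no directed link lies on a strictly monotone cycle.

*Case 3, $E$ is a $y$-plane, say $y=j+\frac12$.* Let $E'$ be an $x$-plane. If a saddle in $E\cap E'$ is twisted along $x$, its link in $E$ points to the inner side of $E'$. If it is twisted along $z$, the link starts at the square that is outer with respect to $z$. This square is inner with respect to $x$, so the link points to the outer side of $E'$.

By (R3), $E$ is therefore uniform across every $x$-plane that is not a clause plane. By (R2), it is also uniform across every clause plane, unless it contains a spine saddle that is split or twisted along $y$. If there is no such saddle, we are done.

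Otherwise, $d(j)$ and $d(j+1)$ are positive. The squares of $E$ are the pairs $(i,k)$ with
$$f(i)+|k|=K+\max\{d(j),d(j+1)\}.$$
The right-hand side exceeds $M$, which is the maximum of $f$ on $[0,2M]$. So the contour graph of $E$ is a single cycle. It crosses the plane $x=-\frac12$, across which $E$ is uniform. Thus, it is not strictly monotone. ∎

**Lemma 5.** *$G$ has a valid choice if and only if $\varphi$ is satisfiable.*

*Proof.* Given a choice, we call a marked step *active* if the link of its saddle in $H$ is selected. For an active step, the link in $H$ is directed and the link in the clause plane is deleted. For an inactive step it is the other way round. Every track contains exactly one marked step, and we call the track active if this step is.

*Claim 1: The contour graph of $E_c$ has no strictly monotone cycle if and only if some marked step that represents a literal in $C_c$ is active.*

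The marked steps whose saddles lie in $E_c$ are those that represent literals in $C_c$. If one of them is active, the only cycle of the contour graph is broken. Otherwise, the cycle is intact, and it contains a directed link because $C_c$ is not empty. By Lemma 4(2) it is strictly monotone.

*Claim 2: The contour graph of $H$ has a strictly monotone cycle if and only if some variable has both an active ascent and an active descent.*

An active ascent and an active descent of the same variable can be joined by paths in its left and its right part. By Lemma 4(1), the resulting cycle is strictly monotone.

Conversely, a strictly monotone cycle contains a directed link, and this link lies on a track. The inner nodes of tracks have degree 2, so the cycle consists of entire tracks and of paths in the left and the right part of one variable. It passes at least once from left to right and at least once from right to left. Every track that it uses is active, since inactive tracks have a deleted link. Such a track contains a directed link and is therefore traversed forward. Hence, the cycle uses an active ascent and an active descent. This proves Claim 2.

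By the two claims and Lemma 4(3), a choice is valid if and only if its active steps represent at least one literal in every clause and never represent both $u$ and $\neg u$. In that case, setting these literals to true satisfies $\varphi$. Conversely, given a satisfying assignment, we activate exactly the marked steps whose literals are true. Every occurrence of a literal is represented by a marked step, so this choice is valid. ∎

### 7.3 Proof of the Main Theorems

*Proof of Theorem 1.* We first show membership in NP. Let $P$ be an orthogonal polyhedron with $n$ vertices. To each coordinate we apply an increasing piecewise linear homeomorphism of $\mathbb R$ that maps the coordinates of the vertices into $\{1,\dots,n\}$. This preserves the graph, the normals and all angles, and the resulting polyhedron is a union of unit cubes in $[1,n]^3$.

This set of cubes, together with an isomorphism from its graph to the input graph, is a certificate. We can check in polynomial time that the boundary of the union is a connected surface of Euler characteristic 2. By Alexander's theorem the union is then a ball. We can also compute its graph and verify the isomorphism in polynomial time.

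For hardness, let $\ell$ be the length of $\varphi$. We have $J=O(m\ell)$, and $S$ lies in a box with side lengths $O(m)$, $O(m\ell)$ and $O(m)$. So $G_4$ and $G_6$, together with their reference shapes, can be computed in polynomial time. By Lemma 1, both graphs are planar and 3-connected. For $G\in\{G_4,G_6\}$, Lemma 5 and Theorem 3 yield the following alternative.

- If $\varphi$ is satisfiable, then $G$ is the graph of an orthogonal polyhedron that has the reference shape.
- If $\varphi$ is not satisfiable, then $G$ has no immersion. In particular, it is not the graph of any orthogonal polyhedron.

This proves the theorem. ∎

*Proof of Theorem 2.* We give $G$ the normals and angles of its reference shape, or any part of these data. If $\varphi$ is satisfiable, a single orthogonal polyhedron meets all prescriptions. Otherwise, there is no immersion, regardless of what is prescribed. Hence, all variants are NP-hard. For the variants that ask for an orthogonal polyhedron, the certificate from the previous proof shows membership in NP. ∎

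We note that Theorem 2 applies to polycubes as defined in [13, 16], which are immersed meshes of axis-parallel rectangles. An orthogonal polyhedron with integer coordinates becomes such a mesh when its faces are cut into unit squares. Conversely, a mesh that subdivides the faces of $G$ and has the prescribed normals is an immersion of $G$.

## 8 Conclusion

In this paper we studied which graphs are graphs of orthogonal polyhedra. Every such polyhedron has a vertex of degree 3, for instance its lexicographically smallest vertex, and the only other possible degrees are 4 and 6. For connected graphs the picture is now complete with respect to these degrees. Recognition takes polynomial time if all degrees are 3 [9], and it is NP-complete if degree 4 or degree 6 is admitted as well. Unless NP = coNP, there is therefore no criterion with polynomial-size certificates for both answers, either for graphs or for polycube labelings.

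As for ortho-radial drawings [2], the obstruction in our instances is a strictly monotone cycle. The difficulty comes from faces that lie on two crossing cylinders, where avoiding the obstruction on one cylinder may create it on the other.

Several questions remain open. Our reduction does not cover labelings of cubic graphs, where the normals do not determine the angles in the way our caps and saddles do. Further, an orthogonally convex polyhedron cannot contain the oscillating profiles that we use, so recognizing the graphs of these polyhedra may be easier. Finally, our instances have many reflex angles. For applications in meshing, it would be useful to know how the complexity of testing a labeling depends on their number.

## References

[1] J. W. Alexander. On the subdivision of 3-space by a polyhedron. *Proc. Nat. Acad. Sci. USA*, 10:6–8, 1924.

[2] L. Barth, B. Niedermann, I. Rutter, and M. Wolf. A topology-shape-metrics framework for ortho-radial graph drawing. arXiv:2106.05734, 2021.

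[3] T. Biedl, M. Derka, S. Kiazyk, A. Lubiw, and H. Vosoughpour. Dihedral angles and orthogonal polyhedra. arXiv:1312.6824, 2013.

[4] T. Biedl and B. Genç. When can a graph form an orthogonal polyhedron? In *Proc. Canadian Conference on Computational Geometry*, 2004.

[5] T. Biedl and B. Genç. Cauchy's theorem for orthogonal polyhedra of genus 0. In *Proc. European Symposium on Algorithms*, 2009.

[6] T. Biedl and B. Genç. Stoker's theorem for orthogonal polyhedra. *Int. J. Comput. Geom. Appl.*, 21, 2011.

[7] S. Bridgeman, G. Di Battista, W. Didimo, G. Liotta, R. Tamassia, and L. Vismara. Turn-regularity and optimal area drawings of orthogonal representations. *Comput. Geom.*, 16:53–93, 2000.

[8] D. Eppstein. The topology of bendless three-dimensional orthogonal graph drawing. In *Proc. Graph Drawing*, 2008. arXiv:0709.4087.

[9] D. Eppstein and E. Mumford. Steinitz theorems for simple orthogonal polyhedra. *J. Comput. Geom.*, 5(1):179–244, 2014.

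[10] L. He et al. Expanding the solvable space of polycube-map via validity-enhanced construction. In *Proc. International Meshing Roundtable*, 2024.

[11] M. Livesu, N. Vining, A. Sheffer, J. Gregson, and R. Scateni. PolyCut: Monotone graph-cuts for PolyCube base-complex construction. *ACM Trans. Graph.*, 32(6), 2013.

[12] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[13] B. Paardekooper et al. A robust pipeline for polycube segmentation of meshes with arbitrary genus. arXiv:2612.12154, 2026.

[14] M. Patrignani. Complexity results for three-dimensional orthogonal graph drawing. *J. Discrete Algorithms*, 6(1):140–161, 2008.

[15] N. Pietroni et al. Hex-mesh generation and processing: A survey. *ACM Trans. Graph.*, 42(2), 2022.

[16] M. Snoep, B. Speckmann, and K. Verbeek. Polycubes via dual loops. In *Proc. International Meshing Roundtable*, 2025. arXiv:2410.16865.

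[17] D. Sokolov and N. Ray. Fixing normal constraints for generation of polycubes. Research report hal-01211408, 2015.

[18] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM J. Comput.*, 16(3):421–444, 1987.

[19] H. Zhao et al. Polycube shape space. *Comput. Graph. Forum*, 38(7), 2019.
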